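\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{Prediction under imperfect monitoring by guessing the outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

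\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a forecaster who sees only random signals can
efficiently attain Rustichini's benchmark. The forecaster guesses each
outcome and runs exponential weights as if its guesses were correct. A second
set of exponential weights keeps the guesses consistent with the signals.
No rounds are grouped, and no projection or linear program is computed. The
resulting bound implies the general regret bound of Lugosi, Mannor, and
Stoltz, constants included. With a suitable tuning it gives the optimal rate
$n^{-1/3}$ in place of their $n^{-1/5}$.
\end{abstract}

\section{Introduction}

A forecaster repeatedly chooses an action while the environment chooses an
outcome. Under imperfect monitoring the forecaster sees neither the outcome
nor the reward, only a random signal whose law depends on both choices.
Different outcome sequences may then be statistically indistinguishable, and
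competing with the best action in hindsight may be impossible.
Rustichini~\cite{Rus99} identified the right target: the reward that could be
guaranteed if the average laws of the signals were announced in advance. He
proved by a nonconstructive approachability argument that it can be attained
asymptotically.

Lugosi, Mannor, and Stoltz~\cite{LMS08} gave the first constructive proof.
Their main theorem (Section~6 of the arXiv version, whose numbering we use)
provides, for every finite game, an efficient forecaster whose per-round regret
after $n$ rounds is $O(n^{-1/5}\sqrt{\ln n})$ with high probability. It
estimates the laws of the signals over blocks of rounds, projects each estimate
onto the feasible set, and computes a sub-gradient of the worst-case reward at
the projected point. Blocks are needed because the worst-case reward is not
linear in the estimated quantity.

Several other proofs have appeared since. Perchet~\cite{Per11} obtained the
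rate $n^{-1/3}$, which is optimal in general~\cite{CLS06}, by calibration with
respect to a Laguerre diagram adapted to the game. Mannor, Perchet, and
Stoltz~\cite{MPS14} derived rates like those of~\cite{LMS08} from a theory of
set-valued approachability and a piecewise linear decomposition of the payoffs.
Kwon and Perchet~\cite{KP17} established the optimal rates for approachability
under partial monitoring, which include the present problem.
Lattimore~\cite{Lat22} determined the minimax exponent of the expected regret
of each game. His forecaster runs mirror descent over the linear pieces of the
benchmark and solves a convex program at each round.

The purpose of this paper is a proof that needs none of these constructions.
At each round our forecaster guesses the outcome pessimistically, by minimizing
its reward plus a linear penalty on the signals. The true outcome is one of the
candidates in this minimization. Hence the true reward is at least the reward
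against the guess, plus a term that is \emph{linear} in the unknown laws of the
signals. Each of these two quantities is handled by exponential weights. The
geometry of the game enters only through the finiteness of one constant. The
whole argument consists of Lemma~\ref{lem:lip}, Lemma~\ref{lem:ew}, and the
proof of Theorem~\ref{thm:main}. It uses neither approachability nor the
minimax theorem, and a round costs time linear in the size of the game.

The rates are not new, and the ingredients have precedents. The closest is the
response-based approachability algorithm of Bernstein and Shimkin~\cite{BS15},
which also compares the real play with a sequence of fictitious moves of the
opponent. It solves a matrix game at each round and steers by the payoff
vectors, which cannot be observed here. Learning a linear penalty on-line is
the device of Abernethy, Bartlett, and Hazan~\cite{ABH11} and of Agrawal and
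Devanur~\cite{AD15}. Playing exponential weights against best responses goes
back to Freund and Schapire~\cite{FS99}. The importance-weighted estimates are
those of~\cite{ACFS02,LMS08}. To our knowledge, the forecaster that combines
these ideas and the resulting proof are new.

Section~\ref{sec:setup} fixes the model and recalls two textbook inequalities.
Section~\ref{sec:rho} proves the one property of the benchmark that we need.
Section~\ref{sec:main} presents the forecaster and its analysis.
Section~\ref{sec:rates} deduces the rates, almost sure consistency, and the
inequality of~\cite{LMS08}. Section~\ref{sec:special} treats special kinds of
feedback.

\section{Problem setup and notation}
\label{sec:setup}

There are $N\ge2$ actions, $M$ outcomes, and a finite set $\cS$ of signals.
Action $i$ and outcome $j$ produce a reward $r(i,j)\in[0,1]$ and a signal with
law $H(i,j)$. The forecaster knows $r$ and $H$. At round $t=1,\ldots,n$, the
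environment picks an outcome $J_t$, possibly at random and as a function of the
whole past. The forecaster draws $I_t$ from a distribution $\bp_t$ of its
choice, earns $r(I_t,J_t)$, and observes only a signal $s_t$ drawn from
$H(I_t,J_t)$.

We extend $r$ and $H$ linearly to distributions $\bp$ over actions and $\bq$
over outcomes. We regard $H(\cdot,\bq)=(H(1,\bq),\ldots,H(N,\bq))$ as a vector
of $\R^{N|\cS|}$, and write $\cF$ for the set of all these vectors. For
$\Delta\in\cF$, let
\[
\rho(\bp,\Delta)=\min_{\bq\,:\,H(\cdot,\bq)=\Delta} r(\bp,\bq).
\]
With $\ol\bq_n$ the empirical distribution of $J_1,\ldots,J_n$, the regret is
\[
R_n=\max_{\bp}\rho\bigl(\bp,H(\cdot,\ol\bq_n)\bigr)
    -\frac1n\sum_{t=1}^n r(I_t,J_t).
\]
Note that $R_n\le1$.

We use two standard inequalities. The first is the bound for exponential
weights \cite[Theorem~2.2]{CL06}, after shifting and rescaling. Let
$\bx_1,\ldots,\bx_n\in\R^N$ be arbitrary vectors, the entries of each lying in
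an interval of length $c$. If $\eta>0$ and $\wt\bp_t$ is the distribution with
$\wt p_{i,t}\propto\exp(\eta\sum_{t'<t}x_{i,t'})$, then
\begin{equation}\label{eq:hedge}
\sum_{t=1}^n\wt\bp_t\cdot\bx_t\ \ge\
\max_i\sum_{t=1}^n x_{i,t}-\frac{\ln N}{\eta}-\frac{nc^2\eta}{8}.
\end{equation}
The second is the Hoeffding--Azuma inequality \cite[Lemma~A.7]{CL06}: for any
forecaster and $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:azuma}
\sum_{t=1}^n r(I_t,J_t)\ \ge\
\sum_{t=1}^n r(\bp_t,J_t)-\sqrt{\frac n2\ln\frac1\delta}.
\end{equation}

\section{An analytical property of $\rho$}
\label{sec:rho}

Suppose that $\bq'$ produces nearly the same signals as $\bq$. The next lemma
says that a best reply to $\bq'$ earns, against $\bq'$, nearly as much as the
benchmark at $\bq$. The piecewise linearity behind it is well known; see, e.g.,
\cite{Lat22}.

\begin{lemma}\label{lem:lip}
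There is a finite constant $\Lambda\ge0$, depending only on $r$ and $H$, such
that for all $\bq$ and $\bq'$,
\[
\max_{\bp}\rho\bigl(\bp,H(\cdot,\bq)\bigr)\ \le\
\max_i r(i,\bq')+\Lambda\,\bigl\|H(\cdot,\bq)-H(\cdot,\bq')\bigr\|_\infty .
\]
\end{lemma}

\begin{proof}
For $\Delta\in\cF$, let
$W(\Delta)=\min_{\bq\,:\,H(\cdot,\bq)=\Delta}\max_i r(i,\bq)$. The epigraph of
$W$ is the image of the polyhedron
$\{(\bq,z): z\ge r(i,\bq)\text{ for all }i\}$ under the linear map
$(\bq,z)\mapsto(H(\cdot,\bq),z)$. A linear image of a polyhedron is a
polyhedron, so this epigraph is defined by finitely many linear inequalities.
Those that involve $z$ bound it from below. Thus $W$ is a maximum of finitely
many affine functions on $\cF$, and is Lipschitz for $\|\cdot\|_\infty$ with
some constant $\Lambda$. It remains to note that $\rho(\bp,\cdot)\le W$ for
every $\bp$, and that $W(H(\cdot,\bq'))\le\max_i r(i,\bq')$.
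\end{proof}

From now on $\Lambda$ is the smallest constant for which the lemma holds.

\section{Random signals depending on the action and the outcome}
\label{sec:main}

This section treats the general case. It is convenient to list each signal
probability with both signs. Let $k=(i,s,\sigma)$ range over the $D=2N|\cS|$
triples made of an action, a signal, and a sign $\sigma=\pm1$. Define
$\ba(\bq)\in\R^D$ by $a_k(\bq)=\sigma H(i,\bq)(s)$. Then $\ba$ is linear, and
\begin{equation}\label{eq:signs}
\max_k\bigl(a_k(\bq)-a_k(\bq')\bigr)
=\bigl\|H(\cdot,\bq)-H(\cdot,\bq')\bigr\|_\infty .
\end{equation}

The forecaster is given in Figure~\ref{fig:alg}. The distribution $\bp_t$
learns to play well against the guesses $\wh J_t$. The distribution $\bw_t$
concentrates on the coordinates in which the guesses have so far fallen short
of the observed signals, and so pushes the next guess to correct them. A round
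takes $O(MN|\cS|)$ elementary operations.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Parameters:} $\lambda\ge0$, $\eta>0$, $\gamma\in(0,1]$.
Set $\beta=\frac12\sqrt{\gamma\ln D/(nN)}$.

\smallskip
At round $t=1,\ldots,n$:
\begin{enumerate}
\item form the probability distributions
\[
\wt p_{i,t}\propto\exp\Bigl(\eta\sum_{t'<t}r(i,\wh J_{t'})\Bigr),
\qquad
w_{k,t}\propto\exp\Bigl(\beta\sum_{t'<t}\wh g_{k,t'}\Bigr),
\]
and let $\bp_t=(1-\gamma)\wt\bp_t+\gamma\bu$, where $\bu$ is uniform over the
actions;
\item guess an outcome $\wh J_t$ that minimizes
$\ r(\bp_t,j)-\lambda\,\bw_t\cdot\ba(j)\ $ over $j=1,\ldots,M$;
\item draw $I_t$ from $\bp_t$, observe $s_t$, and set, for each
$k=(i,s,\sigma)$,
\[
\wh g_{k,t}=\sigma\,\frac{\ind\{I_t=i,\ s_t=s\}}{p_{i,t}}-a_k(\wh J_t).
\]
\end{enumerate}
\end{minipage}}
\caption{The guessing forecaster. Ties in step 2 are broken by lowest index.}
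\label{fig:alg}
\end{figure}

The weights $\bw_t$ are computed from noisy rewards, so we need a counterpart
of~\eqref{eq:hedge} for unbiased estimates. Its proof, a variant of the usual
exponential supermartingale argument, is in the appendix.

\begin{lemma}\label{lem:ew}
Let $D\ge2$ and $v\ge1$. Let $(\cG_t)$ be a filtration and write
$\E_t=\E[\,\cdot\mid\cG_t]$. Suppose that $\wh\bg_t\in\R^D$ is
$\cG_{t+1}$-measurable and that, for all $k$ and $t$,
\[
g_{k,t}:=\E_t[\wh g_{k,t}]\in[-1,1],\qquad
|\wh g_{k,t}|\le v,\qquad \E_t[\wh g_{k,t}^{\,2}]\le v .
\]
Let $w_{k,t}\propto\exp(\beta\sum_{t'<t}\wh g_{k,t'})$ with
$\beta=\frac12\sqrt{\ln D/(nv)}$. Then for each $\delta\in(0,1)$ and each fixed
$\tau\le n$, with probability at least $1-\delta$,
\[
\sum_{t=1}^\tau\bw_t\cdot\bg_t\ \ge\
\max_k\sum_{t=1}^\tau g_{k,t}-6\sqrt{nv\ln\frac D\delta}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\lambda\ge\Lambda$, $\eta>0$, and $\gamma\in(0,1]$. For every strategy of
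the environment and every $\delta\in(0,1)$, the forecaster of
Figure~\ref{fig:alg} satisfies, with probability at least $1-2\delta$,
\[
R_n\ \le\ 6\lambda\sqrt{\frac{N}{\gamma n}\ln\frac{2N|\cS|}{\delta}}
+\frac{\ln N}{n\eta}+\frac\eta8+\gamma+\sqrt{\frac1{2n}\ln\frac1\delta}.
\]
\end{theorem}

\begin{remark}
The forecaster does not depend on $\delta$. Corollary~\ref{cor:rates} includes
a tuning that does not depend on $\Lambda$ either.
\end{remark}

\begin{proof}
Let $\bg_t=\ba(J_t)-\ba(\wh J_t)$, and let $\wh\bq_n$ be the empirical
distribution of the guesses. Since $J_t$ is a candidate in step~2,
\begin{equation}\label{eq:key}
r(\bp_t,J_t)\ \ge\ r(\bp_t,\wh J_t)+\lambda\,\bw_t\cdot\bg_t .
\end{equation}
We bound the averages of the two terms on the right.

For the first, apply~\eqref{eq:hedge} to $\bx_t=r(\cdot,\wh J_t)$, for which
$c=1$ is admissible. Mixing with $\bu$ costs at most $c\gamma$ per round, so
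\begin{equation}\label{eq:first}
\frac1n\sum_{t=1}^n r(\bp_t,\wh J_t)\ \ge\
\max_i r(i,\wh\bq_n)-\frac{\ln N}{n\eta}-\frac{c^2\eta}{8}-c\gamma .
\end{equation}

For the second, let $\cG_t$ be generated by $J_t$ and all earlier rounds, and
let $v=N/\gamma$. Fix $k=(i,s,\sigma)$ and abbreviate $p=p_{i,t}\ge1/v$,
$h=H(i,J_t)(s)$, and $h'=H(i,\wh J_t)(s)$. Given $\cG_t$, the variable
$\sigma\wh g_{k,t}$ equals $1/p-h'$ with probability $ph$, and $-h'$ otherwise.
Therefore $\E_t[\wh g_{k,t}]=\sigma(h-h')=g_{k,t}$ and $|\wh g_{k,t}|\le v$.
Moreover,
\[
\E_t[\wh g_{k,t}^{\,2}]=h/p-2hh'+h'^2\le1/p\le v,
\]
because this expression is affine in $h$ and is at most $1/p$ at $h=0$ and at
$h=1$. By Lemma~\ref{lem:ew} and~\eqref{eq:signs}, with probability at least
$1-\delta$,
\begin{equation}\label{eq:second}
\frac1n\sum_{t=1}^n\bw_t\cdot\bg_t\ \ge\
\bigl\|H(\cdot,\ol\bq_n)-H(\cdot,\wh\bq_n)\bigr\|_\infty
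-6\sqrt{\frac{N}{\gamma n}\ln\frac D\delta}.
\end{equation}

Now average~\eqref{eq:key} over $t$ and substitute~\eqref{eq:first}
and~\eqref{eq:second}. By Lemma~\ref{lem:lip} and $\lambda\ge\Lambda$, the two
leading terms satisfy
\[
\max_i r(i,\wh\bq_n)
+\lambda\bigl\|H(\cdot,\ol\bq_n)-H(\cdot,\wh\bq_n)\bigr\|_\infty
\ \ge\ \max_{\bp}\rho\bigl(\bp,H(\cdot,\ol\bq_n)\bigr).
\]
The error terms, together with that of~\eqref{eq:azuma}, add up to the stated
bound.
\end{proof}

\section{Rates of convergence and consistency}
\label{sec:rates}

Throughout the rest of the paper, $\ell=\ln(2N|\cS|/\delta)$. Note that
$\ell>1$.

\begin{corollary}\label{cor:rates}
For $\lambda\ge1$, take $\eta=\sqrt{8\ln N/n}$ and
$\gamma=\min\{1,(\lambda^2N/n)^{1/3}\}$. Against any environment, each of the
following holds with probability at least $1-2\delta$.
\begin{enumerate}
\item[\rm(a)] If $\lambda\ge\Lambda$, then
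$R_n\le8\,(\lambda^2N/n)^{1/3}\sqrt\ell$.
\item[\rm(b)] If $\lambda=n^{1/5}$, then
$R_n\le n^{-1/5}\max\{\Lambda,\ 8N^{1/3}\sqrt\ell\,\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is trivial if $\gamma=1$. Otherwise the first term in
Theorem~\ref{thm:main} equals $6\gamma\sqrt\ell$. The term $\gamma$ is at most
$\gamma\sqrt\ell$. The remaining terms add up to
\[
\sqrt{\frac{\ln N}{2n}}+\sqrt{\frac{\ln(1/\delta)}{2n}}
\le\sqrt{\frac\ell n}\le\gamma\sqrt\ell .
\]
Part (b) follows from (a) if $\Lambda\le n^{1/5}$, and from $R_n\le1$
otherwise.
\end{proof}

Part (a), with $\lambda=\max\{1,\Lambda\}$, is the optimal rate $n^{-1/3}$.
Part (b) requires no knowledge of $\Lambda$, and it already implies the rate
$O\bigl(n^{-1/5}N\sqrt{\ln(Nn/\delta)}+n^{-2/5}N^{3/2}\ln(Nn/\delta)\bigr)$
of~\cite{LMS08}. One may also take $\lambda=\ln n$, which again needs no
knowledge of $\Lambda$ and loses only a factor $(\ln n)^{2/3}$ in (a) for large
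$n$.

The doubling trick removes the dependence on the horizon and yields
Rustichini's theorem.

\begin{corollary}\label{cor:as}
At each round $2^b$, $b=0,1,\ldots$, restart the forecaster with horizon $2^b$,
tuned as in Corollary~\ref{cor:rates}(b). Then, against any environment,
$\limsup_{n\to\infty}R_n\le0$ almost surely.
\end{corollary}

\begin{proof}
Inequalities~\eqref{eq:hedge} and~\eqref{eq:azuma} and Lemma~\ref{lem:ew} also
apply to a run that is stopped at a fixed round before its horizon, with error
terms that are no larger. So the cumulative regret of the $b$-th run, finished
or not, is at most $2^{4b/5}\max\{\Lambda,8N^{1/3}\sqrt\ell\}$ with probability
at least $1-2\delta$.

Each $\rho(\bp,\cdot)$ is convex, since an average of minimizers is feasible
for the averaged constraint. Hence $\max_{\bp}\rho(\bp,\cdot)$ is convex, and
$nR_n$ is at most the sum of the cumulative regrets of the runs up to round
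$n$. There are at most $1+\log_2n$ of these. Taking $\delta=n^{-3}$ gives
$R_n\le O(n^{-1/5}\sqrt{\ln n})$ outside an event of probability at most
$2(1+\log_2n)n^{-3}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

Finally, we check that the explicit inequality of~\cite[Section~6]{LMS08} is
recovered for all values of its parameters. It involves the block length $m$
and two constants: $L$, a Lipschitz constant of all the functions
$\rho(\bp,\cdot)$ for the Euclidean norm, and $K$, a bound on the entries of
the sub-gradients of the concave functions $\rho(\cdot,\Delta)$. Our forecaster
is of course a different one, and for this exact comparison it is tuned
using~$L$.

\begin{corollary}\label{cor:lms}
Let $\lambda=L\sqrt{N|\cS|}$, $\eta>0$, and $\gamma\in(0,1)$. For every integer
$m\ge1$, every $\delta\in(0,1)$, and any environment, the forecaster of
Figure~\ref{fig:alg} satisfies, with probability at least $1-(n/m+1)\delta$,
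\[
R_n\le 2LN\sqrt{\frac{2|\cS|\,\ell}{\gamma m}}
+\frac{2LN^{3/2}\sqrt{|\cS|}\,\ell}{3\gamma m}
+\frac{m\ln N}{n\eta}+\frac{K^2\eta}{2}+2K\gamma+\frac mn
+\sqrt{\frac1{2n}\ln\frac1\delta}.
\]
\end{corollary}

\begin{proof}
We may assume $m\le n$, as otherwise the bound exceeds $1$. Then
$1-2\delta\ge1-(n/m+1)\delta$. We have $\Lambda\le\lambda$, because
$\rho(\bp,H(\cdot,\bq'))\le\max_i r(i,\bq')$ and
$\|\cdot\|_2\le\sqrt{N|\cS|}\,\|\cdot\|_\infty$.

Next, let $\Delta=H(\cdot,\wh J_t)$. The penalty in step~2 is constant on
$\{\bq:H(\cdot,\bq)=\Delta\}$, so $\rho(\bp_t,\Delta)=r(\bp_t,\wh J_t)$. Also
$\rho(\bp,\Delta)\le r(\bp,\wh J_t)$ for all $\bp$. Thus $r(\cdot,\wh J_t)$ is
a sub-gradient of $\rho(\cdot,\Delta)$ at $\bp_t$, and $c=2K$ is admissible
in~\eqref{eq:first}. This replaces $\eta/8+\gamma$ by $K^2\eta/2+2K\gamma$ in
Theorem~\ref{thm:main}.

The first term of that theorem is $6x$, where
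$x=LN\sqrt{|\cS|\ell/(\gamma n)}$. Since $R_n\le1$, it may be replaced by
$\min\{1,6x\}$. By the inequality of arithmetic and geometric means,
\[
2LN\sqrt{\frac{2|\cS|\ell}{\gamma m}}+\frac mn
=2\cdot x\sqrt{\frac{2n}{m}}+\frac mn
\ \ge\ 3(2x^2)^{1/3}\ \ge\ (6x)^{2/3}\ \ge\ \min\{1,6x\}.
\]
Every other term of our bound is at most the corresponding term in the
statement.
\end{proof}

\section{Deterministic signals, and signals depending only on the outcome}
\label{sec:special}

Deterministic signals need no separate argument, since
Corollary~\ref{cor:rates}(a) gives the rate $n^{-1/3}$ for all games.

\begin{remark}
In~\cite[Section~7]{LMS08} this rate is derived for deterministic signals from
the linearity of $\rho(\bp,\cdot)$, which can fail. Let the outcome be a pair
of bits, let action $i\in\{1,2\}$ reveal the $i$-th bit, and let the reward be
$1$ if the bits differ and $0$ otherwise. If $y_i$ is the probability under
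$\Delta$ that the $i$-th bit is $1$, then $\rho(\bp,\Delta)=|y_1-y_2|$.
\end{remark}

If $H(i,j)$ does not depend on $i$, no exploration is needed. We then obtain
the rate $n^{-1/2}$ of~\cite{Per11,KP17}, in place of the $n^{-1/4}$ proved
for random signals in~\cite[Section~5]{LMS08}.

\begin{proposition}
Suppose that $H(i,j)$ does not depend on $i$. In Figure~\ref{fig:alg}, take
$\lambda\ge\Lambda$, $\gamma=0$, $\eta=\sqrt{8\ln N/n}$,
$\beta=\frac12\sqrt{\ln D/n}$, and
$\wh g_{k,t}=\sigma\ind\{s_t=s\}-a_k(\wh J_t)$. Then, with probability at least
$1-2\delta$,
\[
R_n\le(6\lambda+1)\sqrt{\ell/n}.
\]
\end{proposition}

\begin{proof}
Again $\E_t[\wh g_{k,t}]=g_{k,t}$, and now $|\wh g_{k,t}|\le1$. The proof of
Theorem~\ref{thm:main} applies with $v=1$ in place of $N/\gamma$, so the first
term becomes $6\lambda\sqrt{\ell/n}$. The others add up to at most
$\sqrt{\ell/n}$, as in Corollary~\ref{cor:rates}.
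\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:ew}}

Let $\theta=\frac12\sqrt{\ln(D/\delta)/(nv)}$, so that $\theta\ge\beta$. If
$2\theta v>1$, the error term exceeds $6n$ and the claim follows from
$|g_{k,t}|\le1$. So assume $2\theta v\le1$. Fix $k$ and let
$X_t=g_{k,t}-\bw_t\cdot\bg_t$. By the definition of the weights and Jensen's
inequality,
\[
\Bigl(\frac{w_{k,t}}{w_{k,t+1}}\Bigr)^{\theta/\beta}
=\Bigl(\sum_{k'}w_{k',t}\,e^{\beta(\wh g_{k',t}-\wh g_{k,t})}\Bigr)^{\theta/\beta}
\le\sum_{k'}w_{k',t}\,e^{\theta(\wh g_{k',t}-\wh g_{k,t})}.
\]
The exponents on the right are at most $2\theta v\le1$, and $e^y\le1+y+y^2$ for
$y\le1$. Since $\E_t[(\wh g_{k',t}-\wh g_{k,t})^2]\le4v$, we get
\[
\E_t\Bigl[\Bigl(\frac{w_{k,t}}{w_{k,t+1}}\Bigr)^{\theta/\beta}\Bigr]
\le1-\theta X_t+4\theta^2v\le e^{-\theta X_t+4\theta^2v}.
\]
As $X_t$ is $\cG_t$-measurable, successive conditioning shows that
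\[
Z=\prod_{t=1}^\tau\Bigl(\frac{w_{k,t}}{w_{k,t+1}}\Bigr)^{\theta/\beta}
e^{\theta X_t-4\theta^2v}
\]
has expectation at most $1$. By Markov's inequality, $Z\le D/\delta$ with
probability at least $1-\delta/D$. The ratios of weights telescope to
$w_{k,1}/w_{k,\tau+1}\ge1/D$, so on this event
\[
\sum_{t=1}^\tau X_t\ \le\
\frac{\ln D}{\beta}+\frac{\ln(D/\delta)}{\theta}+4\theta vn
\ \le\ 6\sqrt{nv\ln\frac D\delta}.
\]
A union bound over $k$ finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABH11} J.~Abernethy, P.~L. Bartlett, and E.~Hazan.
Blackwell approachability and no-regret learning are equivalent.
In \emph{Proceedings of COLT}, 2011.

\bibitem{AD15} S.~Agrawal and N.~R. Devanur.
Fast algorithms for online stochastic convex programming.
In \emph{Proceedings of SODA}, 2015. arXiv:1410.7596.

\bibitem{ACFS02} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
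\emph{SIAM Journal on Computing}, 32:48--77, 2002.

\bibitem{BS15} A.~Bernstein and N.~Shimkin.
Response-based approachability with applications to generalized no-regret
problems. \emph{Journal of Machine Learning Research}, 16, 2015.
arXiv:1312.7658.

\bibitem{CL06} N.~Cesa-Bianchi and G.~Lugosi.
\emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{CLS06} N.~Cesa-Bianchi, G.~Lugosi, and G.~Stoltz.
Regret minimization under partial monitoring.
\emph{Mathematics of Operations Research}, 31:562--580, 2006.

\bibitem{FS99} Y.~Freund and R.~E. Schapire.
Adaptive game playing using multiplicative weights.
\emph{Games and Economic Behavior}, 29:79--103, 1999.

\bibitem{KP17} J.~Kwon and V.~Perchet.
Online learning and Blackwell approachability with partial monitoring: optimal
convergence rates. In \emph{Proceedings of AISTATS}, PMLR 54:604--613, 2017.

\bibitem{Lat22} T.~Lattimore.
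Minimax regret for partial monitoring: infinite outcomes and Rustichini's
regret. In \emph{Proceedings of COLT}, 2022. arXiv:2202.10997.

\bibitem{LMS08} G.~Lugosi, S.~Mannor, and G.~Stoltz.
Strategies for prediction under imperfect monitoring.
\emph{Mathematics of Operations Research}, 33:513--528, 2008.
arXiv:math/0701419.

\bibitem{MPS14} S.~Mannor, V.~Perchet, and G.~Stoltz.
Set-valued approachability and online learning with partial monitoring.
\emph{Journal of Machine Learning Research}, 15:3247--3295, 2014.
Earlier version: arXiv:1105.4995.

\bibitem{Per11} V.~Perchet.
Internal regret with partial monitoring: calibration-based optimal algorithms.
\emph{Journal of Machine Learning Research}, 12:1893--1921, 2011.
arXiv:1102.4442.

\bibitem{Rus99} A.~Rustichini.
Minimizing regret: the general case.
\emph{Games and Economic Behavior}, 29:224--243, 1999.

\end{thebibliography}

\end{document}
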